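\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\QIC}{\mathop{\rm QIC}\nolimits}
\newcommand{\QICZ}{\mathop{\rm QICZ}\nolimits}
\newcommand{\Leak}{\mathop{\rm Leak}\nolimits}
\newcommand{\IP}{{\rm IP}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\begin{frontmatter}
\title{The Communication Cost of Quantum Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study how much two honest but curious quantum players must communicate to compute a function
while disclosing almost nothing beyond its value. Leakage is measured by the quantum information cost
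conditioned on the output, summed over all messages. We show that any protocol with $c$ qubits can be converted
into one with leakage $\eps$ and $\tilde O(c^6/\eps^2)$ qubits, without cryptographic assumptions or trusted setup.
We then prove that the exponent of $\eps$ is optimal. For the inner product on $n$ bits, the number of messages needed is
$\min\{2^n/\eps,\,1/\eps^2\}$, up to factors polynomial in $n$ and $\log(1/\eps)$.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction\label{sec:intro}}
Secure function evaluation, the task of computing $G(x,y)$ from inputs held by two players without disclosing anything else
about them, goes back to work of Yao in 1982 \cite{yao}. Under computational assumptions it is cheap:
Naor and Nissim \cite{nn} showed that the communication can be kept polynomial in that of an insecure protocol and in the security parameter.
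Without such assumptions the classical theory is largely negative, even for players who follow the protocol.
The only total Boolean functions that can be computed privately are those of the form $G_1(x)\oplus G_2(y)$, and
allowing a small leakage does not enlarge this class \cite{ck}. For larger output alphabets, perfect privacy can require exponentially
many rounds \cite{kush}.

Quantum communication does not help if privacy is to be perfect, but it does allow the AND of two bits to be computed with
small leakage \cite{klauck}. To treat general functions, Anshu, Ben-David and Kundu \cite{abk} proposed to measure leakage by the
quantum information cost \cite{touchette} on input distributions that fix the output. This measure is demanding:
the players keep purifications of all their randomness, and every message is charged, both for what it reveals and for what it
makes its sender forget. They expected that for some functions no amount of communication would make the leakage small.
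For AND, leakage $\eps$ takes $\Theta(1/\eps)$ messages \cite{bgkmt,yz}. For general functions, the literature known to us contains no upper bound, and no
lower bound with a stronger dependence on $\eps$.

Here we determine the price of privacy in this model up to a polynomial. If $G$ has a protocol with $c$ qubits, then it has one with
leakage $\eps$ and
\[
\tilde O(c^6/\eps^2)
\]
qubits, where $\tilde O$ hides powers of $\log(c/\eps)$. In particular, every function on $n$-bit inputs can be computed with inverse polynomial leakage
and polynomial communication. We also show that $1/\eps^2$ cannot be replaced by a smaller power. The rate $1/\eps$ known for AND does
eventually set in for every function, but for the inner product it does so only once $\eps$ is exponentially small.

The paper has two parts. After the definitions in Sections \ref{sec:prelim} and \ref{sec:leak}, the first part constructs protocols.
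Section \ref{sec:weak} describes a weak measurement of a nonlocal Hamiltonian whose information cost is essentially of second order in its strength.
In Section \ref{sec:main} we apply it to a clock Hamiltonian built from an insecure protocol, and obtain the main theorem.

The second part concerns lower bounds. In Section \ref{sec:transport} we construct a substitute for Uhlmann's unitary whose change under
a message is controlled by the change of a skew divergence. Section \ref{sec:lower} uses it to bound the number of messages from below,
and Section \ref{sec:trade} combines the two parts. Section \ref{sec:other} compares our results with work on other notions of privacy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries\label{sec:prelim}}
All Hilbert spaces are finite-dimensional and logarithms are natural. We write $S$ for the von Neumann entropy, $I$ for the
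(conditional) mutual information and $S(\rho||\tau)$ for the relative entropy. The Holevo information of two equiprobable states is
\begin{equation}\label{eq:holevo}
\chi(\rho,\sigma)=\tfrac12S(\rho||\tau)+\tfrac12S(\sigma||\tau),\qquad \tau=\tfrac12(\rho+\sigma).
\end{equation}
Up to normalisation, the two terms are quantum skew divergences \cite{audenaert}. Both are finite, and neither increases under a partial trace.

For $0\le f\le1$ put $g_d(f)=f\log(ed/f)$, which is increasing in $f$.
If a $d$-dimensional state $\rho$ satisfies $\bra v\rho\ket v\ge1-f$ for a unit vector $v$, then dephasing in a basis containing $v$ gives
\begin{equation}\label{eq:small}
S(\rho)\le g_d(f).
\end{equation}

Let $G$ be a Boolean function defined on a subset of a finite set $\cX\times\cY$. Alice and Bob hold $x$ and $y$ in registers $X$ and $Y$,
which they use only as controls; this loses no generality \cite{lt}. They may share a pure state independent of the inputs.
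They apply local unitaries and send each other registers, and nothing is discarded or measured before the output is read.
A protocol is \emph{exact} if it never errs. We write $Q^*(G)$ for the least number of qubits exchanged by a protocol with error at most $1/3$.

For a real matrix $Z$, the norm $\gamma_2(Z)$ is the minimum of $\max_x\|u_x\|\max_y\|v_y\|$ over all factorisations $Z_{xy}=\ip{u_x}{v_y}$.
Let $\gamma(G)$ be the least $\gamma_2(Z)$ with $Z_{xy}=(-1)^{G(x,y)}$ on the domain of $G$.
Let $\tilde\gamma(G)$ be the same minimum when only $|Z_{xy}-(-1)^{G(x,y)}|\le1/2$ is required.
By Grothendieck's inequality, $Z$ is a linear combination of rank-one sign matrices whose coefficients have absolute sum at most
$2\gamma_2(Z)$ (see \cite{ls}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Leakage\label{sec:leak}}
Let the inputs have distribution $\mu$. While a message $C$ is in transit, the global state is
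\[
\sum_{x,y}\sqrt{\mu(x,y)}\,\ket{x,y}_R\ket x_X\ket y_Y\ket{\psi_{xy}}_{ACB},
\]
where $A$ and $B$ are the workspaces and $R=R_XR_Y$ is a reference system. The \emph{cost} of the message, in either direction, is
\[
I(R:C|YB)=I(R:C|XA).
\]
The two expressions agree because the global state is pure.
The quantum information cost $\QIC(\Pi,\mu)$ of a protocol $\Pi$ is the sum of the costs of its messages \cite{touchette,lt}.

\begin{definition}
The \emph{leakage} $\Leak(\Pi)$ of a protocol for $G$ is the supremum of $\QIC(\Pi,\mu)$ over all $\mu$ supported on $G^{-1}(0)$ or on $G^{-1}(1)$.
We write $r(G,\eps)$ and $q(G,\eps)$ for the least number of messages and of qubits, respectively, in a protocol for $G$ with error
at most $1/3$ and leakage at most $\eps$.
\end{definition}
The infimum of $\Leak(\Pi)$ over all protocols for $G$ is the quantity $\QICZ(G)$ of \cite{abk}. We need four standard properties of the cost.

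\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The cost is unchanged by a unitary on $B$ controlled by $Y$.
\item If $B=B_1B_2$, the cost is at most $2S(CB_1)$. In particular, it is at most $2S(C)$.
\item If both players hold a copy of a flag in a fixed basis, the cost is the average of the costs in the branches labelled by the flag.
\item If several protocols are run on the same inputs, their costs at most add.
\end{enumerate}
\end{lemma}
\textit{Proof.}
The first property is clear, and the second follows from $I(R:C|YB)\le I(R:CB_1|YB_2)$.
For the third, tracing out Alice's copy makes Bob's copy classical.
For the fourth, split a joint message by the chain rule. Each term is at most $I(RE:C|YB)$, where $C$ and $B$ belong to one protocol and $E$ comprises
all registers of the others. The system $RE$ is an isometric image of $R$, so this is a cost of that protocol alone.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
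\section{A Weak Measurement with Small Information Cost\label{sec:weak}}
Bob will hold an extra qubit $E$, the \emph{pointer}, on which we use the Pauli matrix
\[
J=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
If $p$ is a real vector, then $Jp\perp p$, and $e^{i\omega J}p$ is again real.

\begin{definition}
A \emph{step} with $N$ terms consists of a probability vector $(\pi_k)_{k=1}^N$, Hermitian operators $D$ and $\beta_{xk}$ on $A$ with
$\|D\pm i\beta_{xk}\|\le1$, and Hermitian unitaries $\Gamma_{yk}$ on $B$. Its \emph{Hamiltonian} is
\[
H_{xy}=\sum_k\pi_k\,\beta_{xk}\otimes\Gamma_{yk}.
\]
\end{definition}

The players carry out a step with three messages, as a linear combination of operators \cite{cw}.
\begin{enumerate}
\item Bob prepares $\sum_k\sqrt{\pi_k}\ket k$ in a register $K$. He writes $k$ and the eigenvalue $s=\pm1$ of $\Gamma_{yk}\otimes J$
coherently into a blank register $C$, and sends $C$.
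\item Controlled on $C=(k,s)$, and with $M=D+is\beta_{xk}$, Alice applies the isometry
$v\mapsto Mv\otimes\ket0_F+(\id-M^*M)^{1/2}v\otimes\ket1_F$. She sends $C$ and the qubit $F$.
\item Bob reverses the operation that wrote into $C$. He sets a flag to `success' if $F=0$ and $K$ is in its initial state, and
sends a copy of the flag.
\end{enumerate}
On success, the operator applied to $ABE$ is
\begin{equation}\label{eq:kraus}
\sum_{k,s}\pi_k\,(D+is\beta_{xk})\otimes\tfrac12(\id+s\,\Gamma_{yk}\otimes J)=D+iH_{xy}\otimes J.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that, for all $(x,y)$ in the support of $\mu$, the state before the step is $\psi_{xy}\otimes p$, where $p$ is a fixed real unit vector and
$\|D\psi_{xy}\|^2\ge1-f$. Then the step fails with probability at most $f$, and its three messages cost at most $4g_{8N^2}(f)$ in total.
\end{lemma}
\textit{Proof.}
By (\ref{eq:kraus}) and $Jp\perp p$, the success probability is $\|D\psi_{xy}\|^2+\|H_{xy}\psi_{xy}\|^2\ge1-f$.

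The state during the first message is
\[
\sum_{k,s}\sqrt{\pi_k}\,\ket{k,s}_C\ket k_K\otimes\tfrac12\big(\psi_{xy}\otimes p+s\,\Gamma_{yk}\psi_{xy}\otimes Jp\big).
\]
Let $V_y$ be the unitary on $KBE$ that applies $\Gamma_{yk}$ when $K$ holds $k$ and $E$ is in the state $Jp$.
By Lemma \ref{lem:basic}(1) we may apply $V_y$ before computing costs. It maps the state to $\psi_{xy}\otimes\Phi$, where
\[
\Phi=\sum_{k,s}\sqrt{\pi_k/2}\;\ket{k,s}_C\ket k_K\otimes\frac{p+sJp}{\sqrt2}.
\]
Since $\Phi$ does not depend on the inputs, the first message has cost zero.

Alice's isometry commutes with $V_y$. After both have been applied, the component of the state along $\Phi\otimes\ket0_F$ is
\[
\sum_{k,s}\frac{\pi_k}{2}(D+is\beta_{xk})\psi_{xy}=D\psi_{xy}.
\]
The system $CFKE$ has dimension $8N^2$. By (\ref{eq:small}) and Lemma \ref{lem:basic}(2) with $B_1=KE$, the second message costs at most $2g_{8N^2}(f)$.
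The third costs at most $2g_2(f)$ for the same reason.
\qed

Nothing was assumed here about how much $\psi_{xy}$ already reveals. The pointer masks the eigenvalue of $\Gamma_{yk}$, so the players
do not pay again for information they are storing. When the Hamiltonian rotates the pointer in a direction determined by the output,
repeated steps compute the function.

\begin{proposition}\label{prop:pointer}
Let $T\ge1$, $\omega=\pi/(4T)$ and $0\le f\le1$. For $0\le m<T$ let $(D^m,H^m_{xy})$ belong to a step with $N$ terms, and let $\psi^0_{xy},\dots,\psi^T_{xy}$ be unit vectors.
Suppose that on the domain of $G$ the vector $\psi^{m+1}_{xy}$ is $D^m\psi^m_{xy}$ normalised, and that
\begin{equation}\label{eq:eigen}
H^m_{xy}\psi^m_{xy}=(-1)^{G(x,y)}\tan\omega\;D^m\psi^m_{xy},\qquad \|D^m\psi^m_{xy}\|^2\ge1-f.
\end{equation}
Let $\Pi_0$ be an exact protocol for $G$ with $L$ qubits. Then players who hold $\psi^0_{xy}$ can compute $G$ exactly, using $3T+1$ messages in addition to those of
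$\Pi_0$, with leakage at most
\begin{equation}\label{eq:total}
4T\,g_{8N^2}(f)+2LTf.
\end{equation}
\end{proposition}
\textit{Proof.}
The pointer starts in $\ket0$ and the players perform the $T$ steps. After a failure they send blank registers in the remaining steps.
Put $b=G(x,y)$. By (\ref{eq:kraus}) and (\ref{eq:eigen}), a successful step maps $\psi^m_{xy}\otimes p$ to a multiple of
$\psi^{m+1}_{xy}\otimes e^{i(-1)^b\omega J}p$. If all steps succeed, the pointer therefore ends in one of the two orthogonal states $e^{\pm i\pi J/4}\ket0$.
Bob reads off $b$ and sends it to Alice. Otherwise the players run $\Pi_0$ on fresh registers.

Let $\mu$ be supported on $G^{-1}(b)$. We condition on the flags, using Lemma \ref{lem:basic}(3).
In the branch without failures the pointer is a fixed real vector, so Lemma \ref{lem:step} applies to each step.
The announcement of $b$ and all blank messages cost nothing.
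The protocol $\Pi_0$ is run with probability at most $Tf$ and costs at most $2L$.
\qed

The simplest application needs no workspace at all.
\begin{theorem}\label{th:gamma}
For every $G$ and $0<\eps\le1/2$ there is an exact protocol with leakage at most $\eps$ and
\[
O\Big(\frac{\gamma(G)^2}{\eps}\log\frac{|\cX||\cY|}{\eps}\Big)
\]
messages, each of $O(\log(2|\cX||\cY|))$ qubits.
\end{theorem}
\textit{Proof.}
On the domain of $G$ write $(-1)^{G(x,y)}=\nu\sum_k\pi_ku_k(x)v_k(y)$, with signs $u_k,v_k$, a probability vector $\pi$ and $1\le\nu\le2\gamma(G)$.
By Carath\'eodory's theorem, $N\le|\cX||\cY|+1$ terms suffice. For $T\ge\nu$ define $\delta\in(0,\pi/2)$ by $\tan\delta=\nu\tan\omega$, and take the scalars
\[
D=\cos\delta,\qquad\beta_{xk}=u_k(x)\sin\delta,\qquad\Gamma_{yk}=v_k(y).
\]
Since $\tan\omega\le1/T$, condition (\ref{eq:eigen}) holds with $f=\nu^2/T^2$. Let $\Pi_0$ be the protocol in which Alice sends $x$ and Bob returns the output.
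Then (\ref{eq:total}) is $O\big(\nu^2T^{-1}\log(2T|\cX||\cY|)\big)$. As $\gamma(G)\le\sqrt{|\cX|}$, this is at most $\eps$ for $T$ of the stated order.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Privacy with Polynomial Overhead\label{sec:main}}
The norm $\gamma(G)$ can be exponential in the communication complexity, so Theorem \ref{th:gamma} is inefficient in general.
One might instead run an insecure protocol in a branch of small weight $w$, rotate the pointer by about $w$, and repeat.
This keeps the information held at any one moment small. However, it takes $1/w$ repetitions and each is charged at least of order $w$, so the total does not vanish.

We will enter the branch of weight $w$ only once, and store in it a superposition of all stages of the insecure protocol.
This state then acts as a catalyst: it is an eigenvector of a clock Hamiltonian \cite{ksv}, up to a slow damping, and the sign of the eigenvalue is the output.

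\begin{theorem}\label{th:main}
Let $0<\eps\le1/2$.
\begin{enumerate}
\item If $G$ has an exact protocol with $L\ge2$ qubits, then it has an exact protocol with leakage at most $\eps$ and
$O\big(L^6\eps^{-2}\log^2(L/\eps)\big)$ messages, each of $O(\log L)$ qubits.
\item If $Q^*(G)\le c$ with $c\ge2$, then $G$ has a protocol with error at most $\eps/2$ and leakage at most $\eps$ that satisfies
the same bounds with $L=O(c\log(c/\eps))$.
\end{enumerate}
\end{theorem}
\textit{Proof.}
We begin with the first statement. At the price of one more qubit we may assume that both players learn the output. Throughout, $b=G(x,y)$.

\smallskip\noindent\emph{Normal form.}
Regard each qubit transmission as a swap between a qubit of Alice and a qubit of Bob. Let $W_\ell$ be the $\ell$-th swap, conjugated by the product of all local
unitaries preceding it. A swap equals $\frac12\sum_PP\otimes P$, summed over the identity and the three Pauli matrices. Hence $W_\ell$ is a Hermitian unitary of the form
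\[
W_\ell=\tfrac12\sum_PA_{x\ell P}\otimes B_{y\ell P},
\]
with Hermitian unitaries $A_{x\ell P}$ and $B_{y\ell P}$. Let $h_0$ be the initial state and $h_\ell=W_\ell h_{\ell-1}$. Let $O_x$ be Alice's $\pm1$-valued output observable,
conjugated by all her local unitaries. Exactness says that
\begin{equation}\label{eq:exact}
O_xh_L=(-1)^bh_L.
\end{equation}

\noindent\emph{Parameters.}
Let $0<\eta\le1/(2L)$, to be fixed later, and put
\[
N=4L+1,\quad w=L\eta^2,\quad T=\Big\lceil\frac{32N^2}{\eta^4}\Big\rceil,\quad \delta_0=\frac{N}{T\eta},\quad\delta_1=\frac{4N}{T\eta^2}.
\]
Further, put $d_0=1-\delta_0^2$, $d_1=1-\delta_1^2$, $\varrho=d_1/d_0$, $\eta_m=\eta\varrho^m$ and $\theta=d_0\tan\omega$, where $\omega=\pi/(4T)$.
Then $\theta\le1/T$ and $T\delta_1^2\le1/2$. It follows that $1/2\le d_1\le d_0$, and that $\eta/2\le\eta_m\le\eta$ for $0\le m\le T$.

Alice holds a clock with basis $\ket0,\dots,\ket L$. The state $\psi^m_{xy}$ is the normalisation of
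\[
\zeta^m=\ket0\otimes h_0+\eta_m\sum_{\ell=1}^L(-1)^{b\ell}\ket\ell\otimes h_\ell.
\]

\noindent\emph{The steps.}
Let $D$ act as $d_0$ on the clock state $\ket0$ and as $d_1$ on the others, so that $D\zeta^m=d_0\zeta^{m+1}$. In step $m$ we use
\[
H^m_{xy}=\sum_{\ell=1}^Lt_\ell\big(\ket\ell\bra{\ell-1}+\ket{\ell-1}\bra\ell\big)\otimes W_\ell+t_{L+1}\ket L\bra L\otimes O_x,
\]
with
\[
t_1=\frac\theta{\eta_m},\qquad t_\ell=\theta\varrho-\frac\theta{\eta_m^2}\ \ (\ell\text{ even}),\qquad t_\ell=\frac\theta{\eta_m^2}\ \ (\ell\ge3\text{ odd}).
\]
Using $W_\ell h_\ell=h_{\ell-1}$ and (\ref{eq:exact}), the coefficient of $\ket\ell\otimes h_\ell$ in $H^m_{xy}\zeta^m$ is
\[
\begin{array}{ll}
(-1)^bt_1\eta_m=(-1)^b\theta&\quad\text{for }\ell=0,\\
t_1+t_2\eta_m=\theta\eta_{m+1}&\quad\text{for }\ell=1,\\
(-1)^{b(\ell-1)}(t_\ell+t_{\ell+1})\eta_m=(-1)^{b(\ell-1)}\theta\eta_{m+1}&\quad\text{for }2\le\ell\le L.
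\end{array}
\]
Thus $H^m_{xy}\zeta^m=(-1)^b\theta\zeta^{m+1}=(-1)^b\tan\omega\,D\zeta^m$, which is the equality in (\ref{eq:eigen}).

We must check that this is a step. Take $\pi$ uniform on the $4L$ pairs $(\ell,P)$ and one further index. For the pair $(\ell,P)$ let
\[
\beta=\tfrac N2t_\ell\big(\ket\ell\bra{\ell-1}+\ket{\ell-1}\bra\ell\big)\otimes A_{x\ell P},\qquad\Gamma=B_{y\ell P}.
\]
For the last index let $\beta=Nt_{L+1}\ket L\bra L\otimes O_x$ and $\Gamma=\id$.
Except when $\ell=1$, we have $\|\beta\|\le N\theta/\eta_m^2\le\delta_1$, and $\beta$ acts only where $D=d_1$. Since $d_1^2+\delta_1^2\le1$, this gives $\|D\pm i\beta\|\le1$.
When $\ell=1$ we have $\|\beta\|\le\delta_0$. Put $\bar d=(d_0+d_1)/2\ge1/2$. On the clock states $\ket0$ and $\ket1$,
\[
\|D\pm i\beta\|\le\sqrt{\bar d^2+\delta_0^2}+\frac{d_0-d_1}2\le d_0+\delta_0^2=1,
\]
and on the other clock states the operator equals $d_1$.

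Finally,
\[
1-\|D\psi^m_{xy}\|^2\le2\delta_0^2+2w\delta_1^2\le\frac{\eta^2/16+w}{T},
\]
so (\ref{eq:eigen}) holds with $f=2w/T$.

\smallskip\noindent\emph{Preparing the catalyst.}
Alice prepares her clock in the normalisation of $\ket0+\eta\sum_{\ell\ge1}\ket\ell$. The players apply $W_1,\dots,W_L$, controlled on the clock being nonzero.
Alice applies $O_x^\ell$ on clock state $\ket\ell$. The players then apply $W_L,\dots,W_2$, where $W_j$ is controlled on the clock lying in $\{1,\dots,j-1\}$.
The result is $\psi^0_{xy}$.

Each controlled $W_j$ is a controlled swap, conjugated by local unitaries. To perform the swap, Alice sends a three-level system. It carries her qubit if the control condition holds,
and is in a vacuum state otherwise. Bob swaps its content with his qubit unless it is the vacuum, and returns it.
Each of these fewer than $4L$ messages is the vacuum with probability at least $1-w$. By (\ref{eq:small}) and Lemma \ref{lem:basic}(2), together they cost at most $8L\,g_3(w)$.

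\smallskip\noindent\emph{Total leakage.}
Proposition \ref{prop:pointer}, with the given protocol as $\Pi_0$, now yields an exact protocol with leakage at most
\[
8L\,g_3(w)+8w\log\frac{4eN^2T}{w}+4Lw=O\big(L^2\eta^2\log(L/\eta)\big).
\]
This is at most $\eps$ if $\eta^2$ is a sufficiently small constant times $\eps/(L^2\log(L/\eps))$. Then $T=O(L^6\eps^{-2}\log^2(L/\eps))$, as claimed.

\smallskip\noindent\emph{Bounded error.}
By majority vote, reduce the error of the given protocol to $\kappa$, so that $L=O(c\log(1/\kappa))$. Apply the construction above with $\eps/2$ in place of $\eps$.
For the analysis, let $\tilde h_0$ be the normalisation of
\[
W_1\cdots W_L\,\tfrac12\big(\id+(-1)^bO_x\big)h_L.
\]
Then $\|\tilde h_0-h_0\|\le\sqrt{2\kappa}$, and (\ref{eq:exact}) holds if we start from $\tilde h_0$.
The vector $\tilde h_0$ depends on the inputs, but none of the cost estimates used that $h_0$ does not.
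So the run started from $\tilde h_0$ has leakage at most $\eps/2$. Its error is at most $\kappa$, since it can only err in $\Pi_0$.

The actual run stays within distance $\sqrt{2\kappa}$ of this one. By the continuity of the conditional entropy \cite{winter}, states at trace distance at most $\delta\le1/2$
have values of $I(R:C|YB)$ that differ by $O(\delta\log(\dim C/\delta))$.
The leakage therefore grows by $O(T\sqrt\kappa\log(L/\kappa))$ and the error by $O(\sqrt\kappa)$.
It suffices to take for $\kappa$ a large constant power of $\eps/c$.
\qed

\textbf{Remarks.}
\begin{enumerate}
\item The new protocol uses prior entanglement only if the given one does.
\item Functions with several output bits can be computed one bit at a time, by Lemma \ref{lem:basic}(4).
\item A consequence is that $\QICZ(G)=0$ for all $G$, contrary to the expectation in \cite{abk}. The lifting theorem proved there, whose lower bound is proportional to $\QICZ(G)$,
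therefore gives no bound for any gadget.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Uhlmann-Type Operator from the Skew Divergence\label{sec:transport}}
If two pure states look alike to Bob, Uhlmann's theorem gives a unitary with which Alice can nearly turn one into the other.
The error is governed by all the information that Bob holds. For the lower bound we need an operator whose \emph{change} under a message is governed by the cost of that message alone.
For unit vectors $\phi$ and $\alpha$, let $\chi_B$ denote the Holevo information (\ref{eq:holevo}) of their marginals on $B$.

\begin{theorem}\label{th:transport}
To every pair of unit vectors $\phi,\alpha$ on $AB$ one can assign an operator $U_A=U_A(\phi,\alpha)$ on $A$, with $\|U_A\|\le3/2$, such that the following hold.
\begin{enumerate}
\item For unitaries $A_0,A_1$ on $A$ and $V$ on $B$,
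\[
U_A\big((A_0\otimes V)\phi,(A_1\otimes V)\alpha\big)=A_1\,U_A(\phi,\alpha)\,A_0^*.
\]
\item $\|U_A\phi-\alpha\|^2\le12\chi_B$.
\item If $\phi,\alpha$ are vectors on $ACB$, then $\|U_A\phi-U_{AC}\phi\|^2\le12(\chi_{BC}-\chi_B)$.
\end{enumerate}
\end{theorem}
The proof uses the resolvent representation of the relative entropy \cite{lr}. Reading a data processing gap as a squared distance between optimisers is an idea
found in \cite{cv} and, for information cost, in \cite{yz}. Applying it to the skew divergence is what keeps the operator bounded with a uniform constant.

\textit{Proof.}
Add a qubit to Alice's side and put $\Omega=(\ket0\otimes\phi+\ket1\otimes\alpha)/\sqrt2$. Let $\rho$ and $\tau$ be the marginals of $\phi$ and $\Omega$ on $B$.
Then $S(\rho||\tau)$ is one of the two skew divergences in (\ref{eq:holevo}). Let $\Lambda$ and $M$ be the marginals of $\phi$ and $\Omega$ on Alice's side.
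For $0<s<1$ define
\[
\tilde U_s=\int_0^\infty e^{-tsM}\,\trace_B\big(\ket\Omega\bra\phi\big)\,e^{-t(1-s)\Lambda}\,dt,\qquad
U_A=3\sqrt2\int_{1/3}^{2/3}\bra1\tilde U_s\,ds.
\]
Property (1) is immediate from this formula.

Take Schmidt decompositions $\phi=\sum_i\sqrt{\lambda_i}\,a_i\otimes k_i$ and $\Omega=\sum_j\sqrt{\tau_j}\,a'_j\otimes k'_j$. Then
$\trace_B\ket\Omega\bra\phi=M^{1/2}W\Lambda^{1/2}$, where $W=\sum_{ij}\ip{k_i}{k'_j}\ket{a'_j}\bra{a_i}$ is a contraction.
The Cauchy--Schwarz inequality in $t$ gives
\[
\|\tilde U_s\|^2\le\Big\|\int_0^\infty Me^{-2tsM}dt\Big\|\,\Big\|\int_0^\infty\Lambda e^{-2t(1-s)\Lambda}dt\Big\|\le\frac1{4s(1-s)}.
\]
Hence $\|U_A\|\le3/2$.

For operators $Z$ on $B$, consider the concave quadratic functional
\[
\mathcal Q_s(Z)=2\,{\rm Re}\trace Z^*(\rho-\tau)-s\|Z\Omega\|^2-(1-s)\|Z^*\phi\|^2.
\]
Extend $(k_i)$ and $(k'_j)$ to eigenbases of $\rho$ and $\tau$. The stationarity equation $sZ\tau+(1-s)\rho Z=\rho-\tau$ is solved by
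\[
\bra{k_i}Z_s\ket{k'_j}=\frac{(\lambda_i-\tau_j)\ip{k_i}{k'_j}}{s\tau_j+(1-s)\lambda_i},
\]
with $0/0=0$. Let $Q_s=\mathcal Q_s(Z_s)$. Completing the square shows that
\begin{equation}\label{eq:square}
Q_s-\mathcal Q_s(Z)\ge s\|(Z_s-Z)\Omega\|^2\qquad\text{for all }Z.
\end{equation}
The scalar identity $\int_0^1s(\lambda-u)^2/(su+(1-s)\lambda)\,ds=\lambda\log(\lambda/u)-\lambda+u$ gives
\begin{equation}\label{eq:rep}
S(\rho||\tau)=\int_0^1s\,Q_s\,ds.
\end{equation}
Moreover, expanding both sides in the Schmidt bases,
\begin{equation}\label{eq:link}
\tilde U_s\phi=\sum_{ij}\frac{\sqrt{\tau_j}\,\lambda_i\ip{k_i}{k'_j}}{s\tau_j+(1-s)\lambda_i}\,a'_j\otimes k_i=\Omega+sZ_s\Omega.
\end{equation}

Since $\sqrt2\bra1\Omega=\alpha$, equations (\ref{eq:link}), (\ref{eq:square}) with $Z=0$, and (\ref{eq:rep}) give
\[
\|U_A\phi-\alpha\|^2\le6\int_{1/3}^{2/3}s^2\|Z_s\Omega\|^2ds\le6\,S(\rho||\tau)\le12\chi_B.
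\]
This is (2). For (3), mark with a prime the objects obtained when Bob holds $BC$. Then $\mathcal Q'_s(Z_s\otimes\id_C)=Q_s$, so
$Q'_s-Q_s\ge s\|(Z'_s-Z_s\otimes\id_C)\Omega\|^2$ by (\ref{eq:square}). As before,
\[
\|U_A\phi-U_{AC}\phi\|^2\le6\big(S(\rho'||\tau')-S(\rho||\tau)\big).
\]
The other skew divergence in (\ref{eq:holevo}) is also monotone, so the right-hand side is at most $12(\chi_{BC}-\chi_B)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Lower Bound on the Number of Messages\label{sec:lower}}
\begin{definition}
Let $F$ be the restriction of $G$ to a rectangle $\cX'\times\cY'$. We say that $F$ is \emph{bordered} in $G$ if for each $b\in\{0,1\}$ there are
$x_b\notin\cX'$ and $y_b\notin\cY'$ with
\[
G(x_b,y_b)=G(x,y_b)=G(x_b,y)=b\qquad\text{for all }x\in\cX',\ y\in\cY'.
\]
\end{definition}
Any function can be given a border by adding two rows and two columns.

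\begin{theorem}\label{th:lower}
If $F$ is bordered in $G$, then
\[
r(G,\eps)=\Omega\Big(\min\Big\{\frac{\tilde\gamma(F)^2}{\eps},\frac1{\eps^2}\Big\}\Big),
\]
with an absolute constant.
\end{theorem}

Fix a protocol for $G$ with $r\ge1$ messages and leakage at most $\eps$. By Lemma \ref{lem:basic}(4), a constant number of parallel repetitions
reduces the error to $1/100$ and multiplies the leakage by a constant. We may therefore assume error $1/100$. By symmetry we may also assume that Bob produces the output.

At any moment when no message is in transit, let $\psi_{xy}$ be the state of the workspaces $AB$. For $b\in\{0,1\}$, $x\in\cX'$ and $y\in\cY'$ put
\[
\phi^b=\psi_{x_by_b},\qquad U^b_x=U_A(\phi^b,\psi_{xy_b}),\qquad V^b_y=U_B(\phi^b,\psi_{x_by}),\qquad\xi^b_{xy}=U^b_xV^b_y\phi^b.
\]
Here $U_B$ is the operator of Theorem \ref{th:transport} with the roles of the players exchanged.
The vector $\xi^b_{xy}$ is a cut-and-paste guess, in the spirit of \cite{jrs}, for the state on input $(x,y)$ under the hypothesis that the output is $b$.
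By Theorem \ref{th:transport}(1), local operations act on $\xi^b_{xy}$ exactly as they act on $\psi_{xy}$. To prove the theorem we need to know that the guess is accurate when the hypothesis is true.

\begin{lemma}\label{lem:paste}
At every moment,
\begin{equation}\label{eq:edges}
\|U^b_x\phi^b-\psi_{xy_b}\|^2\le12\eps,\qquad\|V^b_y\phi^b-\psi_{x_by}\|^2\le12\eps.
\end{equation}
If $F(x,y)=b$, then also $\|\xi^b_{xy}-\psi_{xy}\|\le23\sqrt\eps$.
\end{lemma}
\textit{Proof.}
Under the uniform distribution on $\{(x_b,y_b),(x,y_b)\}$, the cost of a message is
\begin{equation}\label{eq:cherry}
I(R:C|YB)=\chi_{BC}-\chi_B,
\end{equation}
where $\chi$ refers to the pair $\phi^b,\psi_{xy_b}$. These costs sum to at most $\eps$. The Holevo information of Bob's marginals starts at zero and is unchanged by local operations,
so it never exceeds $\eps$. Theorem \ref{th:transport}(2) gives the first inequality in (\ref{eq:edges}), and the second is symmetric.

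Now let $F(x,y)=b$, and take the uniform distribution on $\{x_b,x\}\times\{y_b,y\}$, which is supported on $G^{-1}(b)$.
As in \cite{lt}, consider $I(R_Y:R_XXA)$. It starts at zero and is unchanged by local operations. A message changes it by
$\pm I(R_Y:C|R_XXA)$, which in absolute value is at most the cost $I(R:C|XA)$. Hence it never exceeds $\eps$.
It is the Holevo information of the marginals on $R_XXA$ of the two vectors
\[
\big(\ket{x_b,x_b}\otimes\psi_{x_bz}+\ket{x,x}\otimes\psi_{xz}\big)/\sqrt2,\qquad z\in\{y_b,y\}.
\]
Theorem \ref{th:transport}(2) therefore provides a single operator $V$ on $B$, of norm at most $3/2$, with
\[
\|V\phi^b-\psi_{x_by}\|^2+\|V\psi_{xy_b}-\psi_{xy}\|^2\le24\eps.
\]
Since $V$ commutes with $U^b_x$,
\begin{align*}
\xi^b_{xy}-\psi_{xy}={}&U^b_x(V^b_y\phi^b-\psi_{x_by})+U^b_x(\psi_{x_by}-V\phi^b)\\
&+V(U^b_x\phi^b-\psi_{xy_b})+(V\psi_{xy_b}-\psi_{xy}).
\end{align*}
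The norm of this vector is at most $(3\sqrt{12}+\frac52\sqrt{24})\sqrt\eps\le23\sqrt\eps$.
\qed

\textit{Proof of Theorem \ref{th:lower}.}
We may assume that $\eps\sqrt r$ is below a small absolute constant, since otherwise $r=\Omega(1/\eps^2)$. In particular, $\eps$ is small.
For $(x,y)$ in the domain of $F$, and dropping the subscript $xy$, define
\[
P=\ip{\xi^1}{\xi^0}-2\begin{cases}\ip{\xi^1}{\psi}&\text{if }F(x,y)=0,\\ \ip{\psi}{\xi^0}&\text{if }F(x,y)=1.\end{cases}
\]
Local operations do not change $P$. Initially $\xi^0=\xi^1=\psi$, by Theorem \ref{th:transport}(2), so $P=-1$.

Consider the final state, with $F(x,y)=b$. By Lemma \ref{lem:paste},
\[
|P|\le|\ip{\xi^{1-b}}{\psi}|+O(\sqrt\eps)\le|\ip{U^{1-b}_x\psi_{x_{1-b}y}}{\psi}|+O(\sqrt\eps).
\]
The vectors $\psi_{x_{1-b}y}$ and $\psi$ yield opposite outputs, each with probability at least $99/100$, and Bob's output projectors commute with $U^{1-b}_x$.
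The last inner product is therefore at most $\frac32\cdot\frac2{10}$. Thus the total change of $P$ satisfies
\begin{equation}\label{eq:change}
|\Delta P-1|\le0.3+O(\sqrt\eps).
\end{equation}

Next we compute the effect of a message $C$. Unprimed symbols refer to the cut $AC|B$ and primed ones to the cut $A|BC$. Put
\[
u^b_x=(U'^b_x-U^b_x)\phi^b,\qquad v^b_y=(V'^b_y-V^b_y)\phi^b.
\]
By Theorem \ref{th:transport}(3) and (\ref{eq:cherry}), summing over all messages,
\begin{equation}\label{eq:sums}
\sum\|u^b_x\|^2\le12\eps,\qquad\sum\|v^b_y\|^2\le12\eps
\end{equation}
for each $b$, $x$ and $y$. The operator $V^b_y$ commutes with both $U^b_x$ and $U'^b_x$, so
\begin{equation}\label{eq:leibniz}
e^b:=\xi'^b-\xi^b=U'^b_xv^b_y+V^b_yu^b_x.
\end{equation}
Put $z=\ip{\xi^1}{e^0}-\ip{e^1}{\xi'^0}$. Expanding the definition of $P$ gives
\[
P'-P=\begin{cases}\phantom{-}z+2\ip{e^1}{\xi'^0-\psi}&\text{if }F(x,y)=0,\\ -z+2\ip{\xi^1-\psi}{e^0}&\text{if }F(x,y)=1.\end{cases}
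\]
By Lemma \ref{lem:paste}, the second term is $O(\sqrt\eps\,(\|e^0\|+\|e^1\|))$ in both cases. By (\ref{eq:sums}), (\ref{eq:leibniz}) and the Cauchy--Schwarz inequality,
these terms sum to $O(\eps\sqrt r)$ over the protocol.
Let $Z_{xy}$ be the real part of $\sum\pm z$, with the plus sign for messages from Alice and the minus sign for messages from Bob. Then (\ref{eq:change}) gives
\[
|Z_{xy}-(-1)^{F(x,y)}|\le0.3+O(\sqrt\eps)+O(\eps\sqrt r)\le\tfrac12.
\]
Hence $\tilde\gamma(F)\le\gamma_2(Z)$.

It remains to bound $\gamma_2(Z)$. Using (\ref{eq:leibniz}) and commuting operators that act on different registers, we find
\begin{align*}
\ip{\xi^1}{e^0}&=\big\langle(U'^0_x)^*U^1_x\phi^1,\,(V^1_y)^*v^0_y\big\rangle+\big\langle(V^0_y)^*V^1_y\phi^1,\,(U^1_x)^*u^0_x\big\rangle,\\
\ip{e^1}{\xi'^0}&=\big\langle(V'^0_y)^*v^1_y,\,(U'^1_x)^*U'^0_x\phi^0\big\rangle+\big\langle(U'^0_x)^*u^1_x,\,(V^1_y)^*V'^0_y\phi^0\big\rangle.
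\end{align*}
Each of the four terms pairs a vector depending only on $x$ with a vector depending only on $y$.
One of the two has norm at most $9/4$, and the other has norm at most $\frac32\|u^b_x\|$ or $\frac32\|v^b_y\|$.
For each term, take the direct sums of these vectors over the $r$ messages. By (\ref{eq:sums}),
\[
\gamma_2(Z)\le4\cdot\tfrac94\sqrt r\cdot\tfrac32\sqrt{12\eps}\le47\sqrt{r\eps}.
\]
Therefore $r=\Omega(\tilde\gamma(F)^2/\eps)$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Trade-off between Communication and Leakage\label{sec:trade}}
Let $\IP_n(x,y)=\sum_jx_jy_j\bmod2$ be the inner product on $n$ bits. For this function the two terms of Theorem \ref{th:lower} match our two protocols.

\begin{theorem}\label{th:ip}
For $n\ge4$ and $0<\eps\le1/2$, both $r(\IP_n,\eps)$ and $q(\IP_n,\eps)$ are at least a constant times
\[
\min\Big\{\frac{2^n}\eps,\frac1{\eps^2}\Big\},
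\]
and at most a polynomial in $n$ and $\log(1/\eps)$ times the same quantity.
\end{theorem}
\textit{Proof.}
The upper bounds follow from Theorem \ref{th:gamma} with $\gamma(\IP_n)\le2^{n/2}$, and from Theorem \ref{th:main} with $L=n+1$.

For the lower bound, restrict to inputs $x=(x',1,0,0)$ and $y=(y',0,1,0)$. The restriction is $\IP_{n-3}$, and it is bordered by
$x_b=(\mathbf0,0,b,b)$ and $y_b=(\mathbf0,b,0,b)$. The sign matrix of $\IP_m$ has operator norm $2^{m/2}$.
Any $Z$ within $1/2$ of it therefore satisfies
\[
\tfrac12\le4^{-m}\sum_{x,y}Z_{xy}(-1)^{\IP_m(x,y)}\le2^{-m/2}\gamma_2(Z).
\]
So $\tilde\gamma(\IP_m)\ge2^{m/2}/2$, and Theorem \ref{th:lower} applies.
\qed

With $n$ of order $\log(1/\eps)$, this shows that no bound of the form ${\rm poly}(c)/\eps^a$ with $a<2$ can hold in Theorem \ref{th:main}.
For total functions we obtain a characterisation up to a polynomial.

\begin{theorem}
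Let $G$ be a total Boolean function that is not of the form $G_1(x)\oplus G_2(y)$, and let $0<\eps\le1/2$. Then
\[
\Omega\big(Q^*(G)+1/\eps\big)\le q(G,\eps)\le\tilde O\big(Q^*(G)^6/\eps^2\big).
\]
\end{theorem}
\textit{Proof.}
The upper bound is Theorem \ref{th:main}, and $q(G,\eps)\ge Q^*(G)$ by definition.
The matrix of $G$ has a $2\times2$ submatrix with an odd number of ones, which is AND up to relabelling.
Yao and Zhou \cite[Theorem 1.1]{yz} prove that every $r$-message protocol for AND with error $1/3$ has information cost $\Omega(1/r)$ under the uniform
distribution on its three zero-inputs. Hence $r(G,\eps)=\Omega(1/\eps)$.
\qed

We do not know the optimal power of $Q^*(G)$, nor whether Theorem \ref{th:lower} holds without a border.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Leakage and Other Measures of Quantum Privacy\label{sec:other}}
Klauck \cite{klauck} measures the information $I(X:B|Y,G(X,Y))$ held at the worst single moment, together with the corresponding quantity for Alice.
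By the chain rule, this is at most the leakage considered here, so our protocols also have small privacy loss in his sense.
He also exhibited a function for which a tiny leakage reduces the communication exponentially, compared with perfect privacy.
Theorem \ref{th:main} shows that inverse polynomial leakage is enough to bring the cost of every function within a polynomial of its communication complexity.

Chailloux, Kerenidis and Lauri\`ere \cite{ckl} obtain perfect privacy for all functions by giving the players classical coins that are not purified, at a very high communication cost.
Such coins are not available in our model. There, the cumulative cost had been analysed for AND. A protocol with cost $O((\log r)/r)$ is credited in \cite{bgkmt} to Jain, Radhakrishnan and Sen,
a lower bound $\Omega(1/(r\log^8r))$ is proved in \cite{bgkmt}, and the order $1/r$ is established in \cite{yz}.
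These protocols rely on AND having only one $1$-input, so that nothing has to be hidden when the output is $1$.

Two of our ingredients have well-known antecedents. Reading an eigenvalue from a weakly coupled pointer, while leaving the eigenstate intact, is protective measurement \cite{aav}.
A stored superposition of computation stages serves as a catalyst in the query algorithms of Belovs and Yolcu \cite{by}.

Finally, our results concern players who follow the protocol on classical inputs and have deterministic outputs.
They are therefore consistent with the impossibility theorems for players who deviate \cite{lo,bcs}, for quantum inputs \cite{dns}, and for randomised primitives \cite{sss}.
We make no claim of security in those settings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{aav} Y.~Aharonov, J.~Anandan and L.~Vaidman, Meaning of the wave function, Phys.\ Rev.\ A 47 (2), 4616 (1993).
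\bibitem{abk} A.~Anshu, S.~Ben-David and S.~Kundu, On query-to-communication lifting for adversary bounds, Proc.\ CCC 2021; arXiv:2012.03415.
\bibitem{audenaert} K.M.R.~Audenaert, Quantum skew divergence, J.\ Math.\ Phys.\ 55, 112202 (2014).
\bibitem{by} A.~Belovs and D.~Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003.
\bibitem{bgkmt} M.~Braverman, A.~Garg, Y.K.~Ko, J.~Mao and D.~Touchette, Near-optimal bounds on bounded-round quantum communication complexity of disjointness, Proc.\ FOCS 2015.
\bibitem{bcs} H.~Buhrman, M.~Christandl and C.~Schaffner, Complete insecurity of quantum protocols for classical two-party computation, Phys.\ Rev.\ Lett.\ 109, 160501 (2012).
\bibitem{cv} E.A.~Carlen and A.~Vershynina, Recovery map stability for the data processing inequality, J.\ Phys.\ A 53, 035204 (2020).
\bibitem{ckl} A.~Chailloux, I.~Kerenidis and M.~Lauri\`ere, The information cost of quantum memoryless protocols, arXiv:1703.01061.
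\bibitem{cw} A.M.~Childs and N.~Wiebe, Hamiltonian simulation using linear combinations of unitary operations, Quantum Inf.\ Comput.\ 12, 901 (2012).
\bibitem{ck} B.~Chor and E.~Kushilevitz, A zero-one law for Boolean privacy, SIAM J.\ Discrete Math.\ 4, 36 (1991).
\bibitem{dns} F.~Dupuis, J.B.~Nielsen and L.~Salvail, Secure two-party quantum evaluation of unitaries against specious adversaries, Proc.\ CRYPTO 2010; arXiv:1009.2096.
\bibitem{jrs} R.~Jain, J.~Radhakrishnan and P.~Sen, A lower bound for the bounded round quantum communication complexity of set disjointness, Proc.\ FOCS 2003.
\bibitem{ksv} A.Yu.~Kitaev, A.H.~Shen and M.N.~Vyalyi, \textit{Classical and Quantum Computation}, AMS (2002).
\bibitem{klauck} H.~Klauck, Quantum and approximate privacy, Theory Comput.\ Syst.\ 37, 221 (2004); arXiv:quant-ph/0110038.
\bibitem{kush} E.~Kushilevitz, Privacy and communication complexity, SIAM J.\ Discrete Math.\ 5, 273 (1992).
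\bibitem{lt} M.~Lauri\`ere and D.~Touchette, The flow of information in interactive quantum protocols: the cost of forgetting, Proc.\ ITCS 2017; arXiv:1701.02062.
\bibitem{lr} A.~Lesniewski and M.B.~Ruskai, Monotone Riemannian metrics and relative entropy on noncommutative probability spaces, J.\ Math.\ Phys.\ 40, 5702 (1999).
\bibitem{ls} N.~Linial and A.~Shraibman, Lower bounds in communication complexity based on factorization norms, Random Struct.\ Algorithms 34, 368 (2009).
\bibitem{lo} H.-K.~Lo, Insecurity of quantum secure computations, Phys.\ Rev.\ A 56, 1154 (1997).
\bibitem{nn} M.~Naor and K.~Nissim, Communication preserving protocols for secure function evaluation, Proc.\ STOC 2001.
\bibitem{sss} L.~Salvail, C.~Schaffner and M.~Sot\'akov\'a, On the power of two-party quantum cryptography, Proc.\ ASIACRYPT 2009; arXiv:0902.4036.
\bibitem{touchette} D.~Touchette, Quantum information complexity, Proc.\ STOC 2015; arXiv:1404.3733.
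\bibitem{winter} A.~Winter, Tight uniform continuity bounds for quantum entropies, Commun.\ Math.\ Phys.\ 347, 291 (2016).
\bibitem{yao} A.C.~Yao, Protocols for secure computations, Proc.\ FOCS 1982.
\bibitem{yz} P.~Yao and Y.~Zhou, Information potential: a variational approach to quantum information complexity, arXiv:2609.39328.
\end{thebibliography}
\end{document}
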